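\documentclass{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Complementary vectors and repeated squaring of cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Larson and Stapledon on Gorenstein quotients of Stanley--Reisner rings, which implies Swartz's conjecture on doubly Cohen--Macaulay complexes. The proof iterates one identity, which compares a cycle with the cycle obtained by squaring its coefficients. It produces the quotient explicitly and shows that its Hodge--Riemann forms are anisotropic.
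\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We give an elementary proof of the main theorem of \cite{LS}, which says that a single well-chosen cycle on a simplicial complex detects the whole lower half of a certain level algebra. As in that paper, the complex need not be Cohen--Macaulay.

Fix a field $k$ of characteristic $2$ and a simplicial complex $\Delta$ of dimension $d-1 \ge 0$ on $V = \{1, \dotsc, n\}$. Adjoin independent variables $a_{i,j}$, for $1 \le i \le d$ and $j \in V$, to obtain a field $K = k(a_{i,j})$. In the graded ring $S = K[x_1, \dotsc, x_n]$, let $I_\Delta$ be the ideal spanned by the monomials whose support is not a face, and set
\[
\theta_i = \sum_{j} a_{i,j} x_j, \qquad \ell = x_1 + \dotsb + x_n, \qquad H(\Delta) = S/\bigl(I_\Delta + (\theta_1, \dotsc, \theta_d)\bigr).
\]
Superscripts denote graded pieces. A \emph{cycle} is a linear map $\nu \colon H^d(\Delta) \to K$, which we also view as a map on $S^d$. The name comes from the standard identification of these maps with $\tilde{H}_{d-1}(\Delta; K)$, recalled in Lemma~\ref{lem:cycles}. A cycle is \emph{defined over} a subfield of $K$ if its coefficients as a simplicial chain lie in that subfield. We assume throughout that the dimension $\beta_{d-1}$ of the space of cycles is nonzero.

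For a cycle $\nu$, let $N(\nu) \subset S$ be the homogeneous ideal with
\[
N(\nu)^q = \{ u \in S^q : \nu(uz) = 0 \text{ for all } z \in S^{d-q} \}.
\]
The \emph{Gorenstein quotient} of a nonzero cycle $\nu$ and the \emph{level quotient} of $H(\Delta)$ are, respectively,
\[
\overline{H}(\Delta, \nu) = S/N(\nu) \qquad \text{and} \qquad \overline{H}(\Delta) = S \big/ \textstyle\bigcap_{\nu} N(\nu).
\]
Write $\overline{h}_q = \dim \overline{H}^q(\Delta)$. If $\Delta$ is doubly Cohen--Macaulay over $k$, then $(\overline{h}_0, \dotsc, \overline{h}_d)$ is the usual $h$-vector \cite[p.~94]{Stanley}. Larson and Stapledon proved the following result.

\begin{theorem}\label{thm:main}\cite[Theorem~1.6]{LS}
There is a nonzero cycle $\mu$ such that, for every $q \le d/2$, we have $\dim \overline{H}^q(\Delta, \mu) = \overline{h}_q$ and the map $\ell^{d-2q} \colon \overline{H}^q(\Delta, \mu) \to \overline{H}^{d-q}(\Delta, \mu)$ is an isomorphism. When $k$ is infinite, there is such a cycle which is defined over $k$.
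\end{theorem}

We prove it in a stronger form, in which $\mu$ is given by a formula.

\begin{theorem}\label{thm:explicit}
Let $\nu_0, \dotsc, \nu_{s-1}$ be a basis of the space of cycles which is defined over $\F_2$. Let $\lambda \in K$ be such that $\lambda, \lambda^2, \lambda^4, \dotsc, \lambda^{2^{s-1}}$ are distinct, and set
\[
\mu = \nu_0 + t \nu_1 + \dotsb + t^{s-1} \nu_{s-1}, \qquad \text{where } t = \lambda^{2^{d+s}}.
\]
Then $\mu(u^2 \ell^{d-2q}) \neq 0$ for every $q \le d/2$ and every nonzero $u \in \overline{H}^q(\Delta)$.
\end{theorem}

The main application of Theorem~\ref{thm:main} is to the \emph{complementary vector} $\overline{c}(\Delta)$, whose entries are $\overline{c}_q = \overline{h}_{d-q} - \overline{h}_q$ for $0 \le q \le (d-1)/2$. The Hilbert functions of artinian standard graded algebras are called \emph{$M$-vectors}. Swartz asked whether the complementary vector of a doubly Cohen--Macaulay complex is always a (possibly empty) sum of $M$-vectors \cite[Problem~4.8]{Swartz}.

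\begin{corollary}\label{cor:complementary}\cite[Corollary~1.7]{LS}
The vector $\overline{c}(\Delta)$ is a sum of $M$-vectors. Conversely, each sum of $M$-vectors $(b_0, \dotsc, b_{\lfloor (d-1)/2 \rfloor})$ is the complementary vector of some $(d-1)$-dimensional complex with a convex ear decomposition.
\end{corollary}

\begin{proof}
We follow the deduction in \cite{LS}. Let $A = \overline{H}(\Delta)$, and let $W$ be the graded $A$-module with $W^q = \Hom(A^{d-q}, K)$ and $(yf)(z) = f(yz)$. Choose a basis of $W^0$ which begins with the cycle $\mu$ of Theorem~\ref{thm:main}. For $1 \le p \le s = \beta_{d-1}$, let $W_p$ be the submodule generated by the first $p$ basis vectors. Then $W_1 \cong \overline{H}(\Delta, \mu)$. By the definition of $A$, no nonzero element of $A^{d-q}$ is killed by all of $W_s^q$, so $W_s = W$. Hence, for $q \le (d-1)/2$,
\[
\overline{c}_q = \dim W^q - \dim W_1^q = \sum_{p=2}^{s} \dim (W_p/W_{p-1})^q.
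\]
Each $W_p/W_{p-1}$ is generated by one nonzero element of degree $0$, so it is isomorphic to a graded quotient of $A$, and its truncated Hilbert function is an $M$-vector. The converse is Proposition~\ref{prop:construction}.
\end{proof}

The proof of Theorem~\ref{thm:main} in \cite{LS}, the only earlier one that we know, has two stages. The first is the anisotropy of the forms $\nu(uv\ell^{d-2q})$ on $\overline{H}(\Delta, \nu)$ for cycles $\nu$ defined over $\F_2$. This is imported from the theory of differential operators developed in \cite{PP, APP21, KX}. The second stage adds these cycles together one at a time, with generic coefficients, checking at each step the hypothesis of Adiprasito's perturbation lemma \cite[Lemma~6.1]{Adi}.

There are now shorter routes to anisotropy. One uses Parseval--Rayleigh identities, which originate in the work of Adiprasito, Papadakis, Petrotou, and Steinmeyer on lattice polytopes \cite{APPS, APP25} and were extended in \cite{AKOPPa, AKOPPb}. Katz treats the case of spheres in \cite[Section~6]{Katz}. Another is due to Hibi and Miyashita \cite[Lemma~3.3]{HM}, who multiply a relation by $\theta_1 \dotsm \theta_d$, differentiate it, and apply a Frobenius splitting. These methods bear on the first stage, and the second would still have to follow them.

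\medskip

Our proof has one stage. Its starting point, Proposition~\ref{prop:identity}, is a Parseval--Rayleigh identity, and its form and method of proof come from the works just cited, of which \cite{Katz} is the closest. The idea of proving Lefschetz properties through squares in characteristic $2$ is due to Papadakis and Petrotou \cite{PP}. Our contribution is to use the identity for cycles which are \emph{not} defined over $\F_2$. It then relates two different cycles, and each application halves the exponent of $\ell$ while moving from one cycle to the other. The iteration which removes $\ell$ therefore also runs through a basis of the space of cycles, and this proves the theorem. No differential operators, perturbation lemma, or prior anisotropy theorem are needed. The complete argument is in Sections~\ref{sec:squares} and~\ref{sec:explicit}. In Section~\ref{sec:general}, we apply it to an arbitrary cycle defined over $k$.

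\section{Cycles and squares}\label{sec:squares}

In this section, we study the effect of squaring the coefficients of a cycle. For a $d$-element set $F \subset V$, let $x^F = \prod_{j \in F} x_j$, and let $[F] \neq 0$ be the maximal minor of the matrix $(a_{i,j})$ with columns $F$. The \emph{coefficients} of a cycle $\nu$ are the elements $c_F(\nu) = [F] \, \nu(x^F)$ of $K$.

We begin with the classical identification that is used to state Theorem~\ref{thm:main}; see \cite[Theorems~9 and~10]{Lee}. We include a proof for completeness.

\begin{lemma}\label{lem:cycles}
The map $\nu \mapsto \sum_F c_F(\nu) F$ is an isomorphism from $\Hom(H^d(\Delta), K)$ to the space $\tilde{H}_{d-1}(\Delta; K) = \tilde{H}_{d-1}(\Delta; \F_2) \otimes K$ of $(d-1)$-chains on $\Delta$ with boundary zero.
\end{lemma}

\begin{proof}
If $x_j^2$ divides a monomial $m$ of degree $d$, then, modulo the $\theta_i$, we can replace one factor $x_j$ by a linear form in the variables not dividing $m$. Repeating this writes $m$ as a combination of monomials $x^F$ with $F$ containing the support of $m$. So the map is injective. For $|G| = d-1$, the form $\sum_{j \notin G} [G \cup j] x_j$ is a combination of the $\theta_i$ by Laplace expansion. Multiplying it by $x^G$ gives $\sum_{F \supset G} c_F(\nu) = 0$, so the chain has boundary zero.

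For $T \subset V$ of size $d+1$, the $\theta_i$ vanish at the point $\xi$ with $\xi_j = [T \smallsetminus j]$ for $j \in T$ and $\xi_j = 0$ otherwise. The map $f \mapsto f(\xi)/\prod_{j \in T} \xi_j$ sends $[F]x^F$ to $1$ if $F \subset T$ and to $0$ otherwise. A chain $\sum c_F F$ on $\Delta$ with boundary zero is a combination of boundaries of such sets $T$, as the simplex on $V$ is acyclic. So some linear map $S^d \to K$ kills the multiples of the $\theta_i$ and sends each $[F] x^F$ to $c_F$. By the first paragraph, it also kills $I_\Delta^d$.
\end{proof}

Squaring is additive on $K$, so for each cycle $\nu$ there is a cycle $\nu^{(2)}$ with coefficients $c_F(\nu)^2$. For a monomial $m$ in the $x_j$, let $\sqrt{m}$ be the monomial whose square is $m$ if there is one, and let $\sqrt{m} = 0$ otherwise. Extend this operation additively to $\F_2[x_1, \dotsc, x_n]$. For $J = (j_1, \dotsc, j_d) \in V^d$, set $a_J = a_{1,j_1} \dotsm a_{d,j_d}$ and $x_J = x_{j_1} \dotsm x_{j_d}$, so that $\theta_1 \dotsm \theta_d = \sum_J a_J x_J$.

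\begin{proposition}\label{prop:identity}
Let $\nu$ be a cycle. If $u \in S$ and $f \in \F_2[x_1, \dotsc, x_n]$ are homogeneous and $2\deg u + \deg f = d$, then
\[
\nu^{(2)}(u^2 f) = \sum_{J \in V^d} a_J \, \nu\bigl(u \sqrt{f x_J}\,\bigr)^2.
\]
\end{proposition}

\begin{proof}
Define a $K$-linear map $\phi \colon S^{2d} \to K$ on monomials by $\phi(m) = \nu(\sqrt{m})^2$. For homogeneous $v \in S$ and $g \in \F_2[x_1, \dotsc, x_n]$ with $2 \deg v + \deg g = 2d$, we have
\begin{equation}\label{eq:phi}
\phi(v^2 g) = \nu(v \sqrt{g})^2,
\end{equation}
because both sides are additive in $v$ and in $g$, and they agree when $v$ and $g$ are single terms. Taking $v = \theta_i$ shows that $\phi$ kills the multiples of $\theta_i^2$. It also kills $I_\Delta^{2d}$, since $\sqrt{m}$ is either zero or has the same support as $m$. Therefore $\psi(y) = \phi(y \, \theta_1 \dotsm \theta_d)$ defines a cycle $\psi$.

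The monomial $x^F x_J$ is a square exactly when $J$ is an ordering of $F$. In characteristic $2$, the sum of the corresponding $a_J$ is $[F]$. So $\psi(x^F) = [F] \, \nu(x^F)^2$, which says that $c_F(\psi) = c_F(\nu)^2$. Thus $\psi = \nu^{(2)}$, and $\nu^{(2)}(u^2 f) = \sum_J a_J \, \phi(u^2 f x_J)$. Now apply \eqref{eq:phi}.
\end{proof}

The following consequence is the step that we will iterate.

\begin{lemma}\label{lem:halving}
Let $\nu$ be a cycle, let $u \in S^q$, and let $0 \le r \le d - 2q$. If $u^2 \ell^r \in N(\nu^{(2)})$, then $u \ell^{\lfloor r/2 \rfloor} \in N(\nu)$.
\end{lemma}

\begin{proof}
After replacing $u$ by $u \ell^{\lfloor r/2 \rfloor}$, we may assume that $r \in \{0, 1\}$. For every monomial $w$ of degree $d - 2q - r$, Proposition~\ref{prop:identity} gives
\[
\sum_J a_J \, \nu\bigl(u \sqrt{\ell^r w x_J}\,\bigr)^2 = 0.
\]
The $a_J$ are distinct squarefree monomials in the $a_{i,j}$, so they are linearly independent over the subfield of squares in $K$: clear denominators and compare the parities of the exponents. Hence every summand vanishes. Each monomial $m$ of degree $2d - 2q - r$ has the form $w x_J$, so $\nu(u \sqrt{\ell^r m}) = 0$ for all such $m$.

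Let $z$ be a monomial of degree $d - q$. If $r = 0$, take $m = z^2$. If $r = 1$, take $m = z^2/x_j$ for some $x_j$ dividing $z$; then $z^2$ is the only square among the terms of $\ell m$. In both cases $\sqrt{\ell^r m} = z$, so $\nu(uz) = 0$.
\end{proof}

\section{Explicit cycles}\label{sec:explicit}

In this section, we deduce Theorems~\ref{thm:explicit} and~\ref{thm:main} from Lemma~\ref{lem:halving}.

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
For $i \ge 0$, let $\mu_i = \sum_{p=0}^{s-1} (\lambda^{2^i})^p \, \nu_p$. Then $\mu = \mu_{d+s}$, and $\mu_{i+1} = \mu_i^{(2)}$ because the $\nu_p$ are defined over $\F_2$.

Let $u \in S^q$ and $r = d - 2q \ge 0$, and suppose that $\mu(u^2 \ell^r) = 0$, i.e., that $u^2 \ell^r \in N(\mu_{d+s})$. Lemma~\ref{lem:halving} gives $u \ell^{\lfloor r/2 \rfloor} \in N(\mu_{d+s-1})$. This ideal then also contains $u^2 \ell^{\lfloor r/2 \rfloor}$, so we can apply the lemma again. Continuing, we obtain
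\begin{equation}\label{eq:iterate}
u \ell^{\lfloor r/2^i \rfloor} \in N(\mu_{d+s-i}) \qquad \text{for } 1 \le i \le d + s.
\end{equation}
The exponent of $\ell$ is zero when $i > d$, so $u$ lies in each of $N(\mu_0), \dotsc, N(\mu_{s-1})$. Thus, for every $z \in S^{d-q}$, the polynomial $\sum_{p=0}^{s-1} \nu_p(uz) X^p$ has the $s$ distinct roots $\lambda, \lambda^2, \dotsc, \lambda^{2^{s-1}}$, and so it is zero. As the $\nu_p$ span the space of cycles, $u$ vanishes in $\overline{H}(\Delta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A basis defined over $\F_2$ exists by Lemma~\ref{lem:cycles}, and the condition in Theorem~\ref{thm:explicit} excludes only finitely many $\lambda$. So we can choose $\lambda$ in $K$, and in $k$ if $k$ is infinite; in the latter case $\mu$ is defined over $k$. For $q \le d/2$, Theorem~\ref{thm:explicit} shows that the composition
\[
\overline{H}^q(\Delta) \twoheadrightarrow \overline{H}^q(\Delta, \mu) \xrightarrow{\ \ell^{d-2q}\ } \overline{H}^{d-q}(\Delta, \mu)
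\]
is injective. The last two spaces are dual under the pairing $\mu(uz)$, so both maps are isomorphisms.
\end{proof}

\section{Constructions and sums of M-vectors}\label{sec:construction}

In this section, we prove the converse statement in Corollary~\ref{cor:complementary}, which is independent of Theorem~\ref{thm:main}. We use Chari's convex ear decompositions \cite{Chari} in the form given in \cite{LS}: the complex is the union of a sequence of boundaries of simplicial $d$-polytopes, each of which, after the first, meets the union of its predecessors in a $(d-1)$-ball. Such a complex is doubly Cohen--Macaulay \cite[Theorem~4.1]{Swartz}, so its numbers $\overline{h}_q$ are the coefficients $h_q$ of
\[
h(\Delta; t) = \sum_{G \in \Delta} t^{|G|} (1-t)^{d - |G|}.
\]

We need the theorem of Billera and Lee \cite{BL}: for each $M$-vector $(g_0, \dotsc, g_{\lfloor (d-1)/2 \rfloor})$, there is a simplicial $(d-1)$-polytope whose boundary $Q$ has $h_q(Q) - h_{q-1}(Q) = g_q$ for $0 \le q \le (d-1)/2$. Here $h_{-1} = 0$. The construction below is that of \cite[Proposition~4.8]{LS}, with one change. Where that proof attaches extra copies of a facet along its boundary, we attach cones over the boundary, so that the result is a simplicial complex.

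\begin{proposition}\label{prop:construction}
Every sum of $M$-vectors $b = (b_0, \dotsc, b_{\lfloor (d-1)/2 \rfloor})$ equals $\overline{c}(\Delta)$ for some $(d-1)$-dimensional complex $\Delta$ with a convex ear decomposition.
\end{proposition}

\begin{proof}
If $b = 0$, use the boundary of a $d$-simplex. Otherwise, $b$ is the sum of the Hilbert functions of standard graded algebras $B_1, \dotsc, B_{b_0}$. The algebra $K \oplus \bigoplus_p B_p^{>0}$, in which $B_p^{>0} B_{p'}^{>0} = 0$ for $p \neq p'$, shows that $g = (1, b_1, \dotsc, b_{\lfloor (d-1)/2 \rfloor})$ is an $M$-vector. Choose $Q$ as above, with $Q = \{\varnothing\}$ if $d = 1$.

Let $\Delta'$ be the join of $Q$ with three isolated points. It is the union of two boundaries of bipyramids, which meet in a cone over $Q$, and $h(\Delta'; t) = (1 + 2t) h(Q; t)$. The Dehn--Sommerville relations $h_q(Q) = h_{d-1-q}(Q)$ give
\[
h_{d-q}(\Delta') - h_q(\Delta') = \bigl(h_{q-1}(Q) + 2h_q(Q)\bigr) - \bigl(h_q(Q) + 2h_{q-1}(Q)\bigr) = g_q.
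\]
Now take a facet $F$ and a new vertex $v$, and add the boundary of the simplex $F \cup v$. It meets the previous complex in the simplex $F$, and it increases the $h$-polynomial by
\[
\sum_{G \subsetneq F} t^{|G|+1} (1-t)^{d-1-|G|} = t + t^2 + \dotsb + t^d.
\]
This raises $\overline{c}_0$ by $1$ and preserves the other entries of the complementary vector. Doing so $b_0 - 1$ times gives the required complex.
\end{proof}

\section{Generalizations and a question}\label{sec:general}

In this section, we describe the lower half of $\overline{H}(\Delta, \mu)$ for every cycle $\mu$ defined over $k$. By choosing a basis for the $\F_2$-span of its coefficients, we can write any such cycle in the form required by the next theorem.

\begin{theorem}\label{thm:general}
Let $\mu = \sum_{p=1}^{s} \lambda_p \nu_p$, where $\nu_1, \dotsc, \nu_s$ are any cycles defined over $\F_2$ and $\lambda_1, \dotsc, \lambda_s \in k$ are linearly independent over $\F_2$. For $q \le d/2$ and $u \in S^q$, the following are equivalent:
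\begin{enumerate}
\item $u \in N(\nu_p)$ for all $p$;
\item $u \in N(\mu)$;
\item $\mu(u^2 \ell^{d-2q}) = 0$.
\end{enumerate}
\end{theorem}

\begin{proof}
It is clear that the first condition implies the second, and the second implies the third. Assume the third. Enlarging $k$ does not affect any of the conditions, so we may assume that $\lambda_p = \gamma_p^{2^{d+s}}$ with $\gamma_p \in k$. The $\gamma_p$ are again linearly independent over $\F_2$. Let $\mu_i = \sum_p \gamma_p^{2^i} \nu_p$. Then $\mu = \mu_{d+s}$ and $\mu_{i+1} = \mu_i^{(2)}$, which is all that was used to prove \eqref{eq:iterate}. Hence
\[
\sum_{p=1}^{s} \gamma_p^{2^i} \nu_p(uz) = 0 \qquad \text{for } 0 \le i < s \text{ and } z \in S^{d-q}.
\]
The Moore matrix $(\gamma_p^{2^i})$ is invertible. Indeed, a nontrivial relation among its rows would give a nonzero additive polynomial $\sum_{i < s} b_i X^{2^i}$, of degree at most $2^{s-1}$, vanishing at the $2^s$ elements of the $\F_2$-span of the $\gamma_p$. So $\nu_p(uz) = 0$ for all $p$ and $z$.
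\end{proof}

For $\mu$ defined over $\F_2$, this is the anisotropy statement \cite[Proposition~2.1]{LS}; compare \cite[Theorems~I and~III]{APP21}. Taking the $\nu_p$ to be a basis instead, we see that the conclusion of Theorem~\ref{thm:main} holds for every cycle whose coordinates lie in $k$ and are linearly independent over $\F_2$. In particular, $\mu$ can be defined over $k$ as soon as $|k| \ge 2^{\beta_{d-1}}$. Some condition on $k$ is necessary.

\begin{example}
Let $\Delta$ be the complete bipartite graph with parts of sizes $2$ and $3$, which also appears in \cite[Example~3.2]{LS}. It is doubly Cohen--Macaulay with $h$-vector $(1,3,2)$. Each nonzero cycle $\nu$ defined over $\F_2$ is a quadrilateral, which misses some vertex $j$. Then $x_j \in N(\nu)$ by the first step in the proof of Lemma~\ref{lem:cycles}, so $\dim \overline{H}^1(\Delta, \nu) \le 2$. On the other hand, if $\nu$ and $\nu'$ are distinct quadrilaterals and $\lambda \in k \smallsetminus \F_2$, then $\overline{H}(\Delta, \nu + \lambda \nu')$ has Hilbert function $(1,3,1)$ by Theorem~\ref{thm:general}.
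\end{example}

\begin{question}
Suppose that $k$ has odd characteristic, and replace $\F_2$ by the prime field of $k$. Are the first two conditions in Theorem~\ref{thm:general} still equivalent for all $q \le d/2$?
\end{question}

\begin{thebibliography}{AKOPP26b}

\bibitem[Adi18]{Adi}
K.~Adiprasito, \emph{Combinatorial Lefschetz theorems beyond positivity}, arXiv:1812.10454.

\bibitem[AKOPP26a]{AKOPPa}
K.~Adiprasito, E.~Katz, R.~Oba, S.~A. Papadakis, and V.~Petrotou, \emph{Frobenius identities for the volume map on Cohen--Macaulay rings}, arXiv:2605.02479.

\bibitem[AKOPP26b]{AKOPPb}
K.~Adiprasito, E.~Katz, R.~Oba, S.~A. Papadakis, and V.~Petrotou, \emph{Parseval--Rayleigh theory and Lefschetz properties of $F$-pure rings}, arXiv:2612.41352.

\bibitem[APP21]{APP21}
K.~Adiprasito, S.~A. Papadakis, and V.~Petrotou, \emph{Anisotropy, biased pairings, and the Lefschetz property for pseudomanifolds and cycles}, arXiv:2101.07245.

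\bibitem[APP25]{APP25}
K.~Adiprasito, S.~A. Papadakis, and V.~Petrotou, \emph{Lattice polytopes and semigroup algebras: generic Lefschetz properties and Hodge--Riemann relations}, preprint, 2025.

\bibitem[APPS22]{APPS}
K.~Adiprasito, S.~A. Papadakis, V.~Petrotou, and J.~Steinmeyer, \emph{Beyond positivity in Ehrhart theory}, preprint, 2022.

\bibitem[BL81]{BL}
L.~J. Billera and C.~W. Lee, \emph{A proof of the sufficiency of McMullen's conditions for $f$-vectors of simplicial convex polytopes}, J. Combin. Theory Ser. A \textbf{31} (1981), 237--255.

\bibitem[Cha97]{Chari}
M.~K. Chari, \emph{Two decompositions in topological combinatorics with applications to matroid complexes}, Trans. Amer. Math. Soc. \textbf{349} (1997), 3925--3943.

\bibitem[HM26]{HM}
T.~Hibi and S.~Miyashita, \emph{Standard graded nearly Gorenstein Ehrhart rings have unimodal $h$-vectors}, arXiv:2611.31151.

\bibitem[Kat25]{Katz}
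E.~Katz, \emph{Anisotropy, the Parseval--Rayleigh identity, and the $g$-theorem for simplicial spheres}, arXiv:2508.15041, revised version.

\bibitem[KX23]{KX}
K.~Karu and E.~Xiao, \emph{On the anisotropy theorem of Papadakis and Petrotou}, Algebr. Comb. \textbf{6} (2023), 1313--1330.

\bibitem[Lee96]{Lee}
C.~W. Lee, \emph{P.L.-spheres, convex polytopes, and stress}, Discrete Comput. Geom. \textbf{15} (1996), 389--421.

\bibitem[LS25]{LS}
M.~Larson and A.~Stapledon, \emph{Complementary vectors of simplicial complexes}, arXiv:2504.20264.

\bibitem[PP20]{PP}
S.~A. Papadakis and V.~Petrotou, \emph{The characteristic $2$ anisotropicity of simplicial spheres}, arXiv:2012.09815.

\bibitem[Sta96]{Stanley}
R.~P. Stanley, \emph{Combinatorics and commutative algebra}, second ed., Progress in Mathematics, vol.~41, Birkh\"auser, Boston, 1996.

\bibitem[Swa06]{Swartz}
E.~Swartz, \emph{$g$-elements, finite buildings and higher Cohen--Macaulay connectivity}, J. Combin. Theory Ser. A \textbf{113} (2006), 1305--1320.

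\end{thebibliography}

\end{document}
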